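\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\length}{\operatorname{Length}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\capa}{\operatorname{Cap}}
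\newcommand{\supp}{\operatorname{supp}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title{Riesz capacity versions of Schwarz's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C80, 30C85, 31A15}

\begin{document}

\begin{abstract}
Burckel, Marshall, Minda, Poggi-Corradini and Ransford showed that, for a
nonlinear analytic function $f$ on the unit disk $\D$, the size of $f(r\D)$
relative to that of $r\D$ increases strictly with $r$, when size means
diameter, logarithmic capacity or area. These are the cases $p=-\infty,0,2$ of
the scale of Riesz capacities. We prove the same for every $p\in[-\infty,2]$,
and in particular for the electrostatic capacity of a plate ($p=1$). We also
show that the accompanying log-convexity holds exactly when $p\le0$. For
positive $p$ the main tool is a sharp condenser inequality that joins those of
Gr\"otzsch and Carleman. It rests on the subharmonicity, for the fractional
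Laplacian, of a power of the hyperbolic density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schwarz's Lemma for diameter, capacity and area}
We write $\D$ for the open unit disk, $\T$ for the unit circle and $\capa$ for
logarithmic capacity. A function is \emph{linear} if it has the form $az+b$. As
in \cite{BMMPR}, a function of $r$ is called \emph{log-convex} when it is convex
in the variable $\log r$.

Schwarz's Lemma expresses the monotonicity of
$r^{-1}\sup_{|z|<r}|f(z)-f(0)|$. Building on work of Landau and Toeplitz
\cite{LT}, Burckel, Marshall, Minda, Poggi-Corradini and Ransford proved that
other measurements of the set $f(r\D)$ behave in the same way. Multiplicity is
not counted.

\begin{theorem}[\cite{BMMPR}]\label{thm:old}
Let $f$ be analytic on $\D$ and not linear. Then the ratios
\[
\frac{\diam f(r\D)}{2r},\qquad \frac{\capa f(r\D)}{r},\qquad
\frac{\area f(r\D)}{\pi r^2}
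\]
are strictly increasing for $0<r<1$. The first two, and their logarithms, are
log-convex. The third need not be log-convex.
\end{theorem}

They also treated the $n$-diameters, which approximate $\capa$. For the area
inequality see also Aulaskari and Chen \cite{AC}. Monotonicity theorems of this
type are known for condenser capacity and inner radius \cite{BP}, for hyperbolic
area, capacity and diameter \cite{Bet}, and, when $f$ is univalent, for principal
frequency and torsional rigidity \cite{LM,CR1,CR2}.

\subsection{Riesz capacities}
The three quantities in Theorem \ref{thm:old} belong to one family. For a compact
set $K\subset\C$ and a real number $p<2$, $p\ne0$, put
\[
I_p(\mu)\defeq\iint|x-y|^{-p}\,d\mu(x)\,d\mu(y),\qquad
\capa_pK\defeq\sup_\mu I_p(\mu)^{-1/p},
\]
where $\mu$ runs over the probability measures on $K$. Thus $\capa_1K$ is the
electrostatic capacity of $K$, viewed as a plate in $\R^3$. We normalize so that
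a disk is measured by its radius:
\[
\rho_p(K)\defeq\frac{\capa_pK}{\capa_p\Db}.
\]
The scale is completed by
\[
\rho_{-\infty}(K)\defeq\tfrac12\diam K,\qquad \rho_0(K)\defeq\capa K,\qquad
\rho_2(K)\defeq\sqrt{\pi^{-1}\area K}.
\]
These are the limits of $\rho_p(K)$ as $p\to-\infty$, $p\uparrow0$ and
$p\uparrow2$; see Clark and Laugesen \cite{CL}. For an open set, $\rho_p$ is the
supremum over compact subsets. Given $f$ analytic on $\D$, let
\[
\phi_p(r)\defeq r^{-1}\rho_p(f(r\D)),\qquad 0<r<1.
\]
Squeezing $f(r\D)$ between disks centered at $f(0)$ shows that
\begin{equation}\label{eq:limit}
\lim_{r\downarrow0}\phi_p(r)=|f'(0)|.
\end{equation}
Our main result covers the whole scale.

\begin{theorem}[Riesz capacity Schwarz's Lemma]\label{thm:main}
Let $f$ be analytic on $\D$ and let $-\infty\le p\le2$. Then $\phi_p$ is strictly
increasing on $(0,1)$, unless $f$ is linear and $\phi_p$ is constant. If
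$0<p\le2$, then moreover
\begin{equation}\label{eq:growth}
\rho_p(f(R\D))^p-\rho_p(f(r\D))^p\ \ge\ p\int_r^R\bigl(\capa f(t\D)\bigr)^p\,
\frac{dt}{t},\qquad 0<r<R<1.
\end{equation}
\end{theorem}

Letting $r$ tend to $0$ and to $1$ gives the following.

\begin{corollary}
Let $f$ be analytic on $\D$, with $\rho_p(f(\D))=1$ for some $p\in[-\infty,2]$.
Then $|f'(0)|\le1$, and $\rho_p(f(r\D))\le r$ for $0<r<1$. Any one of these
inequalities is an equality if and only if $f(z)=a+cz$ with $|c|=1$.
\end{corollary}

\subsection{Log-convexity}
The contrast between capacity and area in Theorem \ref{thm:old} is due to a
threshold, which lies exactly at logarithmic capacity.

\begin{theorem}\label{thm:convex}
{\rm(a)} If $-\infty\le p\le0$, then $\log\phi_p$, and hence $\phi_p$, is
log-convex for every nonconstant analytic $f$ on $\D$.

{\rm(b)} If $0<p<2$, there is a bounded univalent $f$ for which $\phi_p$ is not
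log-convex.
\end{theorem}

For $p=2$, log-convexity holds for univalent functions and fails in general
\cite{BMMPR}. So it holds for all analytic functions precisely when $p\le0$, and
for all univalent functions precisely when $p\le0$ or $p=2$.

\subsection{A condenser inequality}
For $p<0$ the three-circles argument of \cite{BMMPR} adapts readily. By Theorem
\ref{thm:convex}(b), that argument cannot carry over to $p>0$, and this range is
the substance of the paper. We approach it through condensers. If $K$ is a
compact subset of an open set $\Om$, the \emph{modulus} $m(\Om,K)$ is defined by
\[
\frac{2\pi}{m(\Om,K)}\defeq\inf\Bigl\{\int|\nabla w|^2:\
w\in C_c^\infty(\Om),\ w\ge1\text{ on }K\Bigr\}.
\]
For example, $m(R\D,r\Db)=\log(R/r)$. A \emph{continuum} is a compact connected
set with more than one point.

\begin{theorem}\label{thm:ring}
Let $K$ be a continuum in a bounded open set $\Om$, and let $m=m(\Om,K)$. Then
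\begin{align}
\rho_p(\Om)^p-\rho_p(K)^p&\ge(e^{pm}-1)(\capa K)^p&&(0<p\le2),\label{eq:diff}\\
\rho_p(\Om)&\ge e^m\rho_p(K)&&(0\le p\le2).\label{eq:ratio}
\end{align}
Both are equalities for concentric disks. For each $p\in[-\infty,0)$, inequality
\eqref{eq:ratio} fails for some pair $(\Om,K)$.
\end{theorem}

The cases $p=0$ and $p=2$ of \eqref{eq:ratio} are the classical inequalities of
Gr\"otzsch and of Carleman \cite{Car}.

\begin{remark}
When $\Om$ expands to the whole plane, Theorem \ref{thm:ring} degenerates to
\begin{equation}\label{eq:PS}
\rho_p(K)\le\capa K,\qquad 0<p\le2.
\end{equation}
This limiting case is known, for all compact sets. For $p=2$ it is P\'olya's
inequality \cite[p.~145]{Ran}. For $p=1$ it was conjectured by P\'olya and
Szeg\H o, and Deng \cite{Deng} recently proved it for $0<p<2$, using an extension
to $\R^3$. Our argument is independent of Deng's.
\end{remark}

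\subsection{Structure of the paper}
Negative exponents are handled in Section \ref{sec:neg}. In Section
\ref{sec:layer} we estimate the gain in capacity when a thin layer is added to a
set. Section \ref{sec:pos} integrates this estimate to prove Theorems
\ref{thm:ring} and \ref{thm:main}. Section \ref{sec:example} contains the
counter-examples, Section \ref{sec:appl} treats other exhaustions, and Section
\ref{sec:problems} records two questions that we have not settled.

\section{Negative exponent generalizations of Schwarz's Lemma}\label{sec:neg}

We prove Theorems \ref{thm:main} and \ref{thm:convex}(a) for $p\le0$. By Theorem
\ref{thm:old} we may assume that $q\defeq-p\in(0,\infty)$. The first part of the
proof follows \cite{BMMPR}, and the last step uses an idea of Landau and Toeplitz
\cite{LT}.

\begin{proof}[Proof for $-\infty<p<0$]
Let $f$ be nonconstant. For $z,w\in\Db$ and a probability measure $\mu$ on $\Db$,
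put
\[
G_{z,w}(\zeta)\defeq\frac{f(\zeta z)-f(\zeta w)}{\zeta},\qquad
\Psi_\mu(\zeta)\defeq\iint|G_{z,w}(\zeta)|^q\,d\mu(z)\,d\mu(w).
\]
Each $G_{z,w}$ is analytic in $\D$. Hence $\Psi_\mu$ is subharmonic in $\D$, and
$|\zeta|^\alpha\Psi_\mu(\zeta)$ is subharmonic in $\D\setminus\{0\}$ for every
real $\alpha$. It follows that $\log\max_{r\T}\Psi_\mu$ is increasing and
log-convex. Every probability measure on $f(r\Db)$ is the image of one on $\Db$
under $z\mapsto f(rz)$, so
\begin{equation}\label{eq:sup}
\bigl(r^{-1}\capa_pf(r\Db)\bigr)^q=\sup_\mu\max_{r\T}\Psi_\mu .
\end{equation}
The logarithm of the left side is therefore increasing and log-convex. In
particular it is continuous, so $r\Db$ may be replaced by $r\D$. Thus
$\log\phi_p$ is increasing and log-convex.

Suppose that $\phi_p$ is not strictly increasing. By convexity and
\eqref{eq:limit}, it equals $|f'(0)|>0$ on some interval $(0,r_0]$. Normalize so
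that $f'(0)=1$, and let $\mu$ maximize $I_p$ among probability measures on $\Db$.
By \eqref{eq:sup}, $\Psi_\mu\le I_p(\mu)=\Psi_\mu(0)$ on $r_0\T$. The mean of
$|G_{z,w}|^q$ over $r_0\T$, less its value at $0$, is nonnegative and continuous
in $(z,w)$, and it vanishes only if $G_{z,w}$ is constant. Consequently
\begin{equation}\label{eq:rigid}
f(\zeta z)-f(\zeta w)=\zeta(z-w)\qquad(z,w\in\supp\mu,\ \zeta\in\D).
\end{equation}
If $\supp\mu$ is infinite, then $f$ is linear by the identity theorem.

If $\supp\mu$ is finite, choose an atom $z_0$ and let
\[
\Lambda(y)\defeq\sum_{w\ne z_0}\mu(\{w\})\,|y-w|^q .
\]
Moving the atom cannot increase $I_p(\mu)$, so the maximum of $\Lambda$ on $\Db$
is attained at $z_0$. As $\Lambda$ is subharmonic and nonconstant, $|z_0|=1$ and
$\nabla\Lambda(z_0)$ is a real multiple of $z_0$. The multiple is nonzero, because
$\rea((z_0-w)\bar z_0)>0$ for $w\in\Db\setminus\{z_0\}$. For $0<|\zeta|<r_0$, the
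set
\[
E\defeq\{z_0+G_{z,z_0}(\zeta):z\in\Db\}
\]
has $\rho_p(E)=1$, and it contains $\supp\mu$ by \eqref{eq:rigid}. So $\mu$ is a
maximizer for $E$ too, and the maximum of $\Lambda$ on $E$ is attained at $z_0$.
Differentiating along $z=z_0e^{i\theta}$, we find that $iz_0f'(\zeta z_0)$ is
orthogonal to $z_0$. Hence $f'$ is real on an open set, and $f$ is linear.
\end{proof}

\begin{remark}\label{rem:n}
The proof is unchanged if only measures of the form
$n^{-1}\sum_{j=1}^n\delta_{\zeta_j}$ are allowed, with $n\ge2$ fixed. So for $p<0$
the same monotonicity and log-convexity hold for the \emph{Riesz $n$-diameters}
\[
d_{n,p}(E)\defeq\sup_{\zeta_1,\dots,\zeta_n\in E}
\Bigl(\frac{2}{n(n-1)}\sum_{j<k}|\zeta_j-\zeta_k|^{-p}\Bigr)^{-1/p}.
\]
The $n$-diameter of \cite{BMMPR} is their limit as $p\uparrow0$.
\end{remark}

\section{The hyperbolic density and the capacity of a layer}\label{sec:layer}

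Unless stated otherwise, in this section $0<p<2$ and
\[
s\defeq1-p/2\in(0,1).
\]
The Fourier transform of $|x|^{-p}$ in the plane is $\gamma|\xi|^{-2s}$, where
$\gamma\defeq\pi4^s\Gamma(s)/\Gamma(1-s)$. Thus $|x|^{-p}$ is the fundamental
solution of $L\defeq\gamma^{-1}(-\Delta)^s$. This operator and its form are
\begin{align*}
Lu(x)&=c\ \mathrm{p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^{2+2s}}\,dy,\\
\cE(u,v)&=\frac c2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{2+2s}}\,dx\,dy,
\end{align*}
where $c>0$ is determined by
\begin{equation}\label{eq:c}
c\int\frac{1-\cos(\xi\cdot y)}{|y|^{2+2s}}\,dy=\frac{|\xi|^{2s}}\gamma .
\end{equation}
Here $dx$ is area measure, while $|dx|$ will denote arc length. We write
$\cE(u)=\cE(u,u)$, and $\cH\defeq\{u\in L^{4/p}(\C):\cE(u)<\infty\}$ is the
homogeneous Sobolev space of order $s$. Fix $\chi\in C_c^\infty(\C)$ with
$0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_T(x)\defeq\chi(x/T)$. We use
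the following standard facts; see \cite[Chapters I, II and VI]{Lan} and
\cite[Chapter V]{St}.

\begin{fact}\label{fact}
{\rm(a)} If $u\in\cH$, then the mollifications of $u$ converge to $u$ in $\cH$,
and so does $\chi_Tu$ as $T\to\infty$. Also $\cE(u,\varphi)=\int uL\varphi$ for
$\varphi\in C_c^\infty$.

{\rm(b)} Let $\sigma=2/(2-s)$. If $u\in W^{1,1}_{\rm loc}$ tends to $0$ at
infinity and $\nabla u\in L^\sigma$, then $u\in\cH$ and
$\cE(u)\le A_s\|\nabla u\|_\sigma^2$.

{\rm(c)} Every compact set $K$ carries a unique equilibrium measure $\mu_K\ge0$,
whose mass and energy both equal $C(K)\defeq(\capa_pK)^p$. Its potential
$u_K\defeq|\cdot|^{-p}*\mu_K$ lies in $\cH$, is at most $1$, and equals $1$ in the
interior of $K$. Moreover $\cE(u_K)=C(K)$, and $\cE(u_K,v)=\int v\,d\mu_K$ for
each $v\in\cH$ that is continuous near $K$.

{\rm(d)} $d\mu_{\Db}=\pi^{-2}\sin(\pi s)(1-|x|^2)^{-s}dx$, so that
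$C(\Db)=2\sin(\pi s)/(\pi p)$.
\end{fact}

Let $\Sigma$ be a smooth Jordan curve and $D$ its exterior in the Riemann sphere.
The hyperbolic density of $D$ is $\lambda=|\Phi'|/(1-|\Phi|^2)$, where $\Phi$ is
any conformal map of $D$ onto $\D$. Define
\[
W\defeq\lambda^{1-s}\ \text{ in }D\cap\C,\qquad W\defeq0\ \text{ in }\C\setminus D.
\]
Since $\lambda$ is at most the reciprocal of the distance to $\Sigma$, the function
$W$ is locally integrable. Choosing $\Phi(\infty)=0$ shows that
\begin{equation}\label{eq:infty}
\lim_{x\to\infty}|x|^pW(x)=(\capa\Sigma)^{p/2}.
\end{equation}
When $\Sigma$ is a circle, $W$ is the Kelvin transform of the well-known
$s$-harmonic function $(1-|x|^2)_+^{s-1}$; see \cite{Bog}. The key observation is
that an inequality survives for every $\Sigma$.

\begin{lemma}\label{lem:sub}
$LW\le0$ in $\C\setminus\Sigma$.
\end{lemma}

\begin{proof}
Inside $\Sigma$ this is clear, since $W$ vanishes there and $W\ge0$. Let
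$x\in D\cap\C$, let $F:\D\to D$ be conformal with $F(0)=x$, and put $a=|F'(0)|$.
Then $W(x)=a^{s-1}$. For small $\eps$, the set $U_\eps\defeq F(\eps\D)$ is given
in polar coordinates about $x$ by
\[
r<a\eps\bigl(1+\eps\rea(be^{i\theta})+O(\eps^2)\bigr),
\]
for some constant $b$. It differs from the disk of center $x$ and radius $a\eps$ by
a set of area $O(\eps^3)$, on which the integrand of $LW(x)$ is
$O(\eps^{-1-2s})$. Therefore
\begin{equation}\label{eq:pv}
LW(x)=c\lim_{\eps\downarrow0}\int_{\C\setminus U_\eps}
\frac{W(x)-W(y)}{|x-y|^{2+2s}}\,dy.
\end{equation}
Since $\rea(be^{i\theta})$ has mean zero, integration in polar coordinates gives
\begin{equation}\label{eq:first}
\int_{\C\setminus U_\eps}\frac{W(x)\,dy}{|x-y|^{2+2s}}
=\frac\pi s\,a^{-1-s}\eps^{-2s}+O(\eps^{2-2s}).
\end{equation}
The function
\[
Q(z)\defeq\frac{z^2F'(0)F'(z)}{(F(z)-x)^2}
\]
is analytic in $\D$, including at the pole of $F$, and $Q(0)=1$. So the circular
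means of $|Q|^{1+s}$ are at least $1$. Substituting $y=F(z)$, we get
\begin{align*}
\int_{\C\setminus U_\eps}\frac{W(y)\,dy}{|x-y|^{2+2s}}
&=a^{-1-s}\int_\eps^1\frac{(1-r^2)^{s-1}}{r^{1+2s}}
\int_0^{2\pi}|Q(re^{i\theta})|^{1+s}\,d\theta\,dr\\
&\ge\frac\pi s\,a^{-1-s}\eps^{-2s}(1-\eps^2)^s .
\end{align*}
Subtract this from \eqref{eq:first} and use \eqref{eq:pv}.
\end{proof}

Now let $h$ be a smooth real function such that, on $\Sigma$, $h=0$ and $\nabla h$
is nonzero and points into $D$. Put
\[
J\defeq\int_\Sigma|\nabla h|\,|dx|.
\]
There is a closed collar $N$ around $\Sigma$, on which $\nabla h\ne0$, that is
foliated by the Jordan curves $\Sigma_\tau\defeq\{x\in N:h(x)=\tau\}$,
$|\tau|\le3\eps_0$. Let $D_\tau$, $\lambda_\tau$, $W_\tau$ be associated with
$\Sigma_\tau$ as above. For $0<\eps\le\eps_0$ define the layer and the test function
\[
S_\eps\defeq\bigcup_{0\le\tau\le\eps}\Sigma_\tau,\qquad
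\Theta_\eps\defeq\int_0^\eps W_\tau\,d\tau .
\]

\begin{lemma}\label{lem:energy}
The function $\Theta_\eps$ is continuous, it belongs to $\cH$, and
\[
\lim_{\eps\downarrow0}\frac{\cE(\Theta_\eps)}\eps=\frac{J}{4\sin\pi s}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a smooth function, supported in the interior of $N$, that equals
$(|\nabla h|/2)^{1-s}$ on $N'\defeq\{x\in N:|h|\le2\eps_0\}$. Write
\[
W_\tau=B\,(h-\tau)_+^{s-1}+E_\tau,
\]
where $t_+^{s-1}$ means $0$ for $t\le0$.

\emph{Step 1: the error term.} All bounds in this step are uniform for
$0\le\tau\le\eps_0$. Let $d=d(x)$ be the distance from $x\in D_\tau$ to
$\Sigma_\tau$. Choose a small $b>0$ so that $\Sigma_\tau$ is touched at each point,
from both sides, by open disks of radius $b$ that miss it, and so that its
$2b$-neighborhood lies in $N'$. Comparison of $D_\tau$ with the outer disk, and
with the exterior of the inner disk, gives
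\[
\frac{b}{d(2b+d)}\le\lambda_\tau\le\frac{b}{d(2b-d)}\qquad(d<b).
\]
In the same region, $\delta\defeq(h-\tau)/|\nabla h|$ satisfies $\delta=d+O(d^2)$,
$|\nabla\delta|=1+O(d)$ and $\Delta\delta=O(1)$. Hence
$\ell\defeq\log(2\delta\lambda_\tau)$ is $O(d)$. As
$\Delta\log\lambda_\tau=4\lambda_\tau^2$, we also have
\[
\Delta\ell=4\lambda_\tau^2-\frac{|\nabla\delta|^2}{\delta^2}
+\frac{\Delta\delta}\delta=O(1/d).
\]
The interior gradient estimate for Poisson's equation, on disks of radius $d/2$,
now gives $\nabla\ell=O(1)$ for $d<b/2$. There
$E_\tau=(2\delta)^{s-1}(e^{(1-s)\ell}-1)$, and so
\[
E_\tau=O(d^s),\qquad\nabla E_\tau=O(d^{s-1})\qquad(d<b/2).
\]
For $d\ge b/2$ we have $\lambda_\tau=O((1+|x|)^{-2})$, by the bound
$\lambda_\tau\le1/d$ and comparison with the exterior of a fixed large disk. By
Bieberbach's inequality, if $\Phi:D_\tau\to\D$ is conformal then
$|\nabla\log\lambda_\tau|\le|\Phi''/\Phi'|+2\lambda_\tau\le6/d$. Thus
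\begin{equation}\label{eq:far}
E_\tau=O((1+|x|)^{-p}),\qquad\nabla E_\tau=O((1+|x|)^{-p-1})\qquad(d\ge b/2).
\end{equation}
Finally $E_\tau=0$ off $D_\tau$. So the functions $E_\tau$ are continuous and
uniformly bounded. Since $(1-s)\sigma<1$ and $(p+1)\sigma>2$, the norms
$\|\nabla E_\tau\|_\sigma$ are bounded too. By Fact \ref{fact}(b),
$\int_0^\eps E_\tau\,d\tau$ is a continuous element of $\cH$ with energy
$O(\eps^2)$.

\emph{Step 2: the main term.} It remains to prove the lemma with $\Theta_\eps$
replaced by the continuous function $Bv$, where
\[
v\defeq\eps^s\eta(h/\eps),\qquad \eta(t)\defeq\int_0^1(t-\tau)_+^{s-1}\,d\tau .
\]
Since $\eta(t)=O((1+|t|)^{s-1})$, we have $\int_Nv^2=o(\eps)$. So the pairs
$(x,y)\notin N\times N$ contribute $o(\eps)$ to $\cE(Bv)$. On $N\times N$ write
\[
B(x)v(x)-B(y)v(y)=B(x)\bigl(v(x)-v(y)\bigr)+\bigl(B(x)-B(y)\bigr)v(y).
\]
As $B$ is Lipschitz, the square of the last term also contributes $o(\eps)$. By
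the triangle inequality it suffices to find the contribution of the square of the
first term. By the coarea formula this is
\begin{equation}\label{eq:mainterm}
\frac{c\,\eps}2\iint_{|t|,|t'|<3\eps_0/\eps}
\frac{(\eta(t)-\eta(t'))^2}{|t-t'|^{1+2s}}\,k(\eps t,\eps t')\,dt\,dt',
\end{equation}
where
\[
k(\tau,\tau')\defeq|\tau-\tau'|^{1+2s}\int_{\Sigma_\tau}\int_{\Sigma_{\tau'}}
\frac{B(x)^2\,|dy|\,|dx|}{|\nabla h(x)|\,|\nabla h(y)|\,|x-y|^{2+2s}}.
\]
Put $\beta\defeq\int_\R(1+t^2)^{-1-s}dt$. The distance $d$ from $x\in\Sigma_\tau$ to
$\Sigma_{\tau'}$ satisfies
\[
d\sim\frac{|\tau-\tau'|}{|\nabla h(x)|},\qquad
\int_{\Sigma_{\tau'}}\frac{|dy|}{|\nabla h(y)|\,|x-y|^{2+2s}}
\sim\frac{\beta\,d^{-1-2s}}{|\nabla h(x)|},
\]
uniformly as $\tau-\tau'\to0$. (For the second relation, rescale $\Sigma_{\tau'}$
by $1/d$ about its point nearest to $x$.) Hence $k$ is bounded, and
\begin{equation}\label{eq:k}
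\lim_{\tau,\tau'\to0}k(\tau,\tau')
=\beta\int_\Sigma B^2|\nabla h|^{2s-1}|dx|=4^{s-1}\beta J .
\end{equation}
Integrating out one variable in \eqref{eq:c} gives
$c\beta\int_\R(1-\cos\xi t)|t|^{-1-2s}dt=|\xi|^{2s}/\gamma$. Also
$\eta=t_+^{s-1}*\mathbf 1_{[0,1]}$, so $\hat\eta$ is a locally integrable function
with $|\hat\eta(\xi)|=\Gamma(s)|\xi|^{-s}|\hat{\mathbf 1}_{[0,1]}(\xi)|$.
Plancherel's theorem, applied to the differences $\eta(\cdot+t)-\eta$, yields
\[
\frac{c\beta}2\iint_{\R^2}\frac{(\eta(t)-\eta(t'))^2}{|t-t'|^{1+2s}}\,dt\,dt'
=\frac1{2\pi\gamma}\int_\R|\xi|^{2s}|\hat\eta|^2\,d\xi
=\frac{\Gamma(s)^2}\gamma=\frac1{4^s\sin\pi s}.
\]
So \eqref{eq:mainterm} is finite. By \eqref{eq:k} and dominated convergence it
equals $\eps J/(4\sin\pi s)+o(\eps)$.
\end{proof}

The next estimate takes the place of a fractional Hadamard formula, of the kind
found in \cite{DG,DFW}. It needs no information on the boundary behavior of
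equilibrium potentials.

\begin{proposition}\label{prop:layer}
Let $0<p\le2$. Let $K\subset\C\setminus D$ be compact, and for small $\eps>0$ let
$K'=K'(\eps)$ be a compact set whose interior contains $K\cup S_\eps$. Then
\[
\liminf_{\eps\downarrow0}\frac{\rho_p(K')^p-\rho_p(K)^p}{\eps}\ \ge\
\frac{2\pi p}J\,(\capa\Sigma)^p .
\]
\end{proposition}

\begin{proof}
Suppose first that $p=2$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\lim_{\eps\downarrow0}\frac{\area S_\eps}\eps=\int_\Sigma\frac{|dx|}{|\nabla h|}
\ge\frac{(\length\Sigma)^2}J .
\]
The claim follows because $\length\Sigma\ge2\pi\capa\Sigma$, by the mean value
inequality for the derivative of the exterior conformal map.

Now let $p<2$, and write $\Theta=\Theta_\eps$. By \eqref{eq:infty} and
\eqref{eq:far}, $|x|^p\Theta(x)$ is bounded, and as $x\to\infty$ it tends to
\[
M\defeq\int_0^\eps(\capa\Sigma_\tau)^{p/2}\,d\tau\ \ge\ \eps(\capa\Sigma)^{p/2}.
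\]
Since $L\chi=O((1+|x|)^{-2-2s})$, scaling and dominated convergence give
\begin{equation}\label{eq:M}
\cE(\Theta,\chi_T)=\int T^p\Theta(Tx)\,L\chi(x)\,dx\ \longrightarrow\
M\int|x|^{-p}L\chi(x)\,dx=M
\end{equation}
as $T\to\infty$. If $0\le\varphi\in C_c^\infty(\C\setminus S_\eps)$, then by Lemma
\ref{lem:sub},
\[
\cE(\Theta,\varphi)=\int_0^\eps\!\!\int W_\tau\,L\varphi\,dx\,d\tau
=\int_0^\eps\!\!\int\varphi\,LW_\tau\,dx\,d\tau\le0 .
\]
By mollification, $\cE(\Theta,\varphi)\le0$ also for $\varphi=(1-u_{K'})\chi_T$,
which is a nonnegative element of $\cH$ with compact support disjoint from
$S_\eps$. Letting $T\to\infty$ and using \eqref{eq:M}, we get
$\cE(\Theta,u_{K'})\ge M$.

On the other hand $\cE(\Theta,u_K)=0$, since $\Theta$ vanishes on $K$. Also
$\cE(u_{K'},u_K)=C(K)$, since $u_{K'}=1$ near $K$, and so
$\cE(u_{K'}-u_K)=C(K')-C(K)$. The Cauchy--Schwarz inequality now gives
\[
\eps^2(\capa\Sigma)^p\le\cE(\Theta,u_{K'}-u_K)^2
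\le\cE(\Theta)\,\bigl(C(K')-C(K)\bigr).
\]
Since $\rho_p^p=C/C(\Db)$, the result follows from Lemma \ref{lem:energy} and Fact
\ref{fact}(d).
\end{proof}

\section{Positive exponent generalizations of Schwarz's Lemma}\label{sec:pos}

We now integrate a differential inequality along a growing family of sets, as is
done for area in \cite{BMMPR} and for principal frequency in \cite{CR1}.

\begin{proof}[Proof of \eqref{eq:diff} and \eqref{eq:ratio}]
Take $w\in C_c^\infty(\Om)$ with $w\ge1$ on $K$, and let $h=1-w$. For $0<t<1$, let
$K_t$ be the component of $\{h\le t\}$ that contains $K$. It is a compact subset of
$\Om$, and it lies in the interior of $K_{t'}$ for $t'>t$. Put
\[
J(t)\defeq\int_{\{h=t\}}|\nabla h|\,|dx|,\qquad
\theta(t)\defeq2\pi\int_0^t\frac{d\tau}{J(\tau)}.
\]
By Sard's theorem almost every $t$ is a regular value of $h$. For such $t$, the
outer boundary of $K_t$ is a smooth Jordan curve $\Sigma$ with
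$\capa\Sigma=\capa K_t$, and Section \ref{sec:layer} applies to $\Sigma$ and $h-t$,
with $J\le J(t)$. The layer $S_\eps$ is connected and meets $K_t$, so it lies in
$K_{t+\eps}$. Apply Proposition \ref{prop:layer} to $K_t$ and $K_{t+\eps+\eps^2}$.
For $0<p\le2$ it shows that the increasing function $\rho_p(K_t)^p$ satisfies
\begin{equation}\label{eq:ode}
\frac d{dt}\rho_p(K_t)^p\ge p\,(\capa K_t)^p\,\theta'(t)\qquad\text{for a.e. }t.
\end{equation}
Next let $g$ be the Green function of the exterior of $\Sigma$ with pole at
infinity, so that $\int_\Sigma|\nabla g|\,|dx|=2\pi$. Hadamard's classical
variational formula and the Cauchy--Schwarz inequality give, for a.e.\ $t$,
\[
\frac d{dt}\log\capa K_t\ge\frac{d}{d\eps}\Big|_{\eps=0}\log\capa\Sigma_\eps
=\frac1{2\pi}\int_\Sigma\frac{|\nabla g|^2}{|\nabla h|}\,|dx|\ge\theta'(t).
\]
The increment of an increasing function is at least the integral of its
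derivative. Hence $\capa K_t\ge e^{\theta(t)}\capa K$. In particular $\theta(1)$ is
finite and $\rho_0(\Om)\ge e^{\theta(1)}\capa K$. Inserting the bound for
$\capa K_t$ into \eqref{eq:ode} and integrating, we obtain
\[
\rho_p(\Om)^p-\rho_p(K)^p\ge(e^{p\theta(1)}-1)(\capa K)^p .
\]
By the Cauchy--Schwarz inequality and the coarea formula,
\[
\theta(1)\ge\frac{2\pi}{\int_0^1J(t)\,dt}\ge\frac{2\pi}{\int|\nabla w|^2}.
\]
Optimizing over $w$ proves \eqref{eq:diff}, and also \eqref{eq:ratio} for $p=0$.

For $p>0$, inequality \eqref{eq:ratio} follows from \eqref{eq:diff} and
\eqref{eq:PS}. If $p=2$, then \eqref{eq:PS} is P\'olya's inequality. If $p<2$, the
case of \eqref{eq:PS} that we need can be read off from \eqref{eq:diff}, as follows.
Scale so that $\capa K=1$. Let $F(\zeta)=\zeta+b_0+O(1/\zeta)$ map $\{|\zeta|>1\}$
conformally onto the unbounded component of $\C\setminus K$, and for $T>1$ let
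$\Om_T$ be the interior of the curve $F(T\T)$. Smoothed truncations of
$\log|F^{-1}|$ show that $m(\Om_T,K)\ge\log T$. Also $\Om_T$ lies in a disk of radius
$T+O(1/T)$. So \eqref{eq:diff} gives
\[
\rho_p(K)^p\le\bigl(T+O(1/T)\bigr)^p-(T^p-1)=1+O(T^{p-2}),
\]
and we let $T\to\infty$.
\end{proof}

The last assertion of Theorem \ref{thm:ring} is proved in Example \ref{ex:segment}.
To apply the theorem to analytic functions, we need a standard bound for the
modulus in terms of the Green function $g_\Om$.

\begin{lemma}\label{lem:green}
Let $\Om$ be a bounded domain, let $a\in\Om$, and let $K\subset\Om$ be compact. If
$g_\Om(\cdot,a)>\ell>0$ on $K$, then $m(\Om,K)\ge\ell$.
\end{lemma}

\begin{proof}
By exhaustion there is a smoothly bounded domain $G\Subset\Om$, containing $K$ and
$a$, with $g_G(\cdot,a)>\ell$ on $K$. Extend $\min\{1,g_G(\cdot,a)/\ell\}$ by zero
outside $G$. This function equals $1$ near $K$, and its Dirichlet integral is
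$2\pi/\ell$. Its mollifications are admissible in the definition of $m(\Om,K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $0<p\le2$]
We may assume that $f$ is not linear. Let $0<r'<r<R<1$, $\Om=f(R\D)$ and
$K=f(r'\Db)$. By Lindel\"of's principle, $g_\Om(f(z),f(0))\ge\log(R/|z|)$ for
$|z|<R$. Lemma \ref{lem:green} then gives $m(\Om,K)\ge\log(R/r)$. Every compact
subset of $f(r\D)$ lies in $K$ once $r'$ is close to $r$. So, letting $r'\uparrow r$
in \eqref{eq:diff} and \eqref{eq:PS}, we find
\[
R^p\phi_p(R)^p-r^p\phi_p(r)^p\ge(R^p-r^p)\,\phi_0(r)^p,\qquad
\phi_p(r)\le\phi_0(r).
\]
Sum the first inequality over the intervals of a partition of $[r,R]$, and let the
mesh tend to zero. Since $\phi_0$ is monotone, we get
\[
R^p\phi_p(R)^p-r^p\phi_p(r)^p\ge p\int_r^R\phi_0(t)^p\,t^{p-1}\,dt,
\]
which is \eqref{eq:growth}. By Theorem \ref{thm:old},
$\phi_0(t)>\phi_0(r)\ge\phi_p(r)$ for $t>r$. So the right side is strictly greater
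than $(R^p-r^p)\phi_p(r)^p$, and $\phi_p(R)>\phi_p(r)$.
\end{proof}

\section{Counter-examples}\label{sec:example}

The example for log-convexity is a map whose images first cover a ring and then
slowly fill the hole. The last part of the hole adds very little capacity.

\begin{proof}[Proof of Theorem \ref{thm:convex}{\rm(b)}]
Fix $0<p<2$ and let $s=1-p/2$. For small $\delta>0$ consider the simply connected
domain
\[
\Om_\delta\defeq2\D\setminus\bigl([-2,-1]\cup
\{e^{i\theta}:\delta\le|\theta|\le\pi\}\bigr).
\]
Let $f_\delta:\D\to\Om_\delta$ be conformal with $f_\delta(0)=3/2$. Let $g_\delta$ be
the Green function of $\Om_\delta$ with pole at $3/2$, extended by zero, and put
$\eps_\delta\defeq g_\delta(0)$. For $t>0$ let
\[
O_\delta(t)\defeq\{g_\delta>t\eps_\delta\}=f_\delta(e^{-t\eps_\delta}\D),\qquad
\psi_\delta(t)\defeq e^{t\eps_\delta}\rho_p(O_\delta(t)).
\]
Then $\psi_\delta(t)=\phi_p(e^{-t\eps_\delta})$ for the function $f_\delta$. We show
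that $\psi_\delta$ is not convex when $\delta$ is small.

On $\T$, the functions $g_\delta$ are uniformly bounded and vanish off the arc
$|\theta|<\delta$. By the Poisson formula, as $\delta\to0$ we have
$\eps_\delta\to0$ and
\[
\frac{g_\delta(x)}{\eps_\delta}\longrightarrow P(x)\defeq\frac{1-|x|^2}{|1-x|^2}
\]
locally uniformly in $\D$. In the slit annulus $\{1<|x|<2\}\setminus[-2,-1]$, the
function $g_\delta$ dominates the Green function of that domain, so
$g_\delta/\eps_\delta\to\infty$ there.

Since $P(-1/2)<1$, there is a fixed open disk $U\subset\D$ that misses
$O_\delta(1)$ for all small $\delta$. The equilibrium measure $\mu$ of $2\Db$ is
unique and charges $U$, by Fact \ref{fact}. Hence $\rho_p(2\Db\setminus U)<2$, and
for some $\kappa>0$,
\begin{equation}\label{eq:upper}
\limsup_{\delta\to0}\psi_\delta(1)\le2-\kappa .
\end{equation}

For a lower bound, note that the definition of capacity gives
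$C(E)\ge2\nu(E)-I_p(\nu)$ for each finite measure $\nu\ge0$ on a compact set $E$.
Apply this to the restrictions of $\mu$ to compact sets exhausting
$O=O_\delta(t)$. Since the potential of $\mu$ equals $1$ on $2\D$, we get
\[
C(O)\ge2\mu(O)-I_p(\mu|_O)=C(2\Db)-I_p(\mu|_{2\D\setminus O}).
\]
The set $Z_t\defeq\{x\in\D:P(x)\le t\}$ is the complement in $\D$ of a disk of radius
$1/(1+t)$, so its area is at most $2\pi t$. Almost every point of
$2\D\setminus Z_t$ belongs to $O_\delta(t)$ for all small $\delta$. The density of
$\mu$ is bounded on $\D$, and $\int_{Z_t}|x-y|^{-p}dy=O(t^s)$ uniformly in $x$. So
Fatou's lemma gives
\[
\limsup_{\delta\to0}I_p(\mu|_{2\D\setminus O_\delta(t)})\le I_p(\mu|_{Z_t})
=O(t^{1+s}).
\]
Thus there is a constant $A$ such that, for small $t$,
\begin{equation}\label{eq:lower}
\liminf_{\delta\to0}\psi_\delta(t)\ge2-At^{1+s}.
\end{equation}
Fix a small $t\in(0,1)$ with $At^s<\kappa$. As $\psi_\delta(0+)\le2$, convexity would
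imply $\psi_\delta(t)\le2(1-t)+t\psi_\delta(1)$. By \eqref{eq:upper} and
\eqref{eq:lower}, this is false for all small $\delta$.
\end{proof}

\begin{example}\label{ex:segment}
Inequality \eqref{eq:ratio} fails for $p<0$. Let $K=[-2,2]$, and let $\Om_T$ be as in
Section \ref{sec:pos}, with $F(\zeta)=\zeta+1/\zeta$. If \eqref{eq:ratio} held for
all the pairs $(\Om_T,K)$, then letting $T\to\infty$ would give $\rho_p(K)\le1$.
However, $\rho_{-\infty}(K)=2$. For finite $p=-q<0$, choose a probability measure
$\mu$ that maximizes $I_p$ on $\Db$. We may take it to be supported on $\T$, since
$|z-w|^q$ is subharmonic in each variable and sweeping onto $\T$ does not decrease
$I_p$. For $z,w,\zeta\in\T$ we have
\[
|F(\zeta z)-F(\zeta w)|=|z-w|\,|1-\zeta^2zw|.
\]
So the images of $\mu$ under the maps $z\mapsto F(\zeta z)$, which are measures on
$K$, have mean energy
\[
I_p(\mu)\int_0^{2\pi}|1-e^{i\theta}|^q\,\frac{d\theta}{2\pi}>I_p(\mu).
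\]
Therefore $\rho_p(K)>1$.
\end{example}

\section{Applications to hyperbolic and Green disks}\label{sec:appl}

Let $\Om\subset\C$ be a hyperbolic domain, and let $D_\Om(a,R)$ be its hyperbolic
disk of center $a$ and radius $R$, for the metric of curvature $-4$. This disk is
the image of $(\tanh R)\D$ under a universal covering map that sends $0$ to $a$.
Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}
For $-\infty\le p\le2$, the ratio $\rho_p(D_\Om(a,R))/\tanh R$ is strictly
increasing in $R$, unless $\Om$ is a Euclidean disk centered at $a$.
\end{corollary}

For $p\ge0$ our method does not use the rotations of $\D$, so the domain of $f$ can
be much more general.

\begin{theorem}
Let $X$ be a Riemann surface with Green function $g=g_X(\cdot,a)$, and let
$X_r\defeq\{g>\log(1/r)\}$ for $0<r<1$. If $f$ is bounded and analytic on $X$ and
$0\le p\le2$, then $r^{-1}\rho_p(f(X_r))$ is nondecreasing.
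\end{theorem}

\begin{proof}
Assume that $f$ is nonconstant, and let $r<R$. Exhausting $X$ by regular domains
shows that $X_R$ is connected and that its Green function with pole $a$ is at least
$g+\log R$. By Lindel\"of's principle, the Green function of $\Om=f(X_R)$ with pole
$f(a)$ exceeds $\log(R/r)$ on the domain $f(X_r)$. By Lemma \ref{lem:green} and
\eqref{eq:ratio}, $\rho_p(\Om)\ge(R/r)\rho_p(K)$ for every continuum
$K\subset f(X_r)$. Each compact subset of $f(X_r)$ lies in such a continuum.
\end{proof}

\section{Further problems}\label{sec:problems}

The connectedness of $K$ in Theorem \ref{thm:ring} costs nothing in Schwarz's Lemma.
Our proof does depend on it, because Lemma \ref{lem:sub} uses a Riemann map. For
$p=0$ and $p=2$, inequality \eqref{eq:ratio} is classical without this assumption.

\begin{problem}
Does \eqref{eq:ratio} hold for every compact $K\subset\Om$ when $0<p<2$?
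\end{problem}

For $p>0$ we worked with the capacities directly, and obtained no analog of Remark
\ref{rem:n}.

\begin{problem}
For which $n\ge3$ and $p>0$ is $r^{-1}d_{n,p}(f(r\D))$ nondecreasing for every
analytic $f$ on $\D$?
\end{problem}

\end{document}
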